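# Blow-ups at points with positive Alt–Caffarelli–Friedman limit: classification, sharp rates, and non-uniqueness on sets of full dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Kriventsov showed that a positive Alt–Caffarelli–Friedman (ACF) limit at a point does not force a unique tangent there. We determine which behaviour can occur. The rescalings of a pair with positive limit follow a path of finite Dirichlet energy in the space of two-plane functions. Conversely, every such path occurs, simultaneously at all points of a set of dimension $n-1$. We classify the sets of blow-ups, show that almost-everywhere uniqueness is optimal in the scale of Hausdorff measures, and find the exact Dini condition for uniqueness. We also answer two questions of Badger, Engelstein and Toro on two-phase harmonic measure.

## 1. Introduction

Fix $n\ge2$. A *pair* $u=(u_+,u_-)$ consists of two nonnegative continuous subharmonic functions with $u_+u_-=0$. At a common zero $x$, the ACF functional
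$$\Phi_x(r)=\prod_\pm\frac1{r^2}\int_{B_r(x)}\frac{|\nabla u_\pm(y)|^2}{|y-x|^{n-2}}\,dy$$
is nondecreasing in $r$. We write $\Phi=\Phi_0$. For the two-plane pair $(\alpha_+(y\cdot\nu)^+,\alpha_-(y\cdot\nu)^-)$ we have $\Phi\equiv(\kappa\alpha_+\alpha_-)^2$, where $\kappa=|S^{n-1}|/4$. A *blow-up* at $x$ is an $L^2_{\rm loc}$ limit of $u(x+r_j\,\cdot)/r_j$ with $r_j\to0$.

### Previous results

* Allen and Kriventsov [AK] constructed a pair with $\Phi(0+)>0$ whose interface spirals. Tangents fail to exist at one point in the plane, and on an $(n-2)$-plane in $\mathbb R^n$. They asked whether the slopes $\alpha_\pm$ can oscillate when the interface is $C^1$. They also conjectured that $\int_0 r|\nu'(r)|^2dr<\infty$ is the exact restriction on the approximate normal at scale $r$.
* Allen, Kriventsov and Neumayer [AKN1] proved sharp stability for the ACF formula. They deduced uniqueness of the blow-up when $\Phi(0+)>0$ and $\int_0\sqrt{\Phi(r)-\Phi(0+)}\,dr/r<\infty$.
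* The same authors [AKN2] proved that $\{x:\Phi_x(0+)>0\}$ is rectifiable and that the blow-up is unique at $\mathcal H^{n-1}$-almost every point of it. Related criteria for rectifiability and $C^{1,\alpha}$ regularity appear in [FTV, CET, TW].
* Badger, Engelstein and Toro [BET] constructed complementary NTA domains in $\mathbb R^3$ with one point of non-unique tangents and with $\log h$ continuous. Here $h=d\omega^-/d\omega^+$ is the ratio of the harmonic measures. They asked [BET, §4] whether, with $\log h$ continuous, the points of non-uniqueness can have dimension $n-1$, and whether every compact connected set of hyperplanes can be the set of tangents at a point.

### New results

Give $\mathcal M=S^{n-1}\times\mathbb R$ the product metric. A continuous path $\gamma=(\nu,s):[0,\infty)\to\mathcal M$ is a *trajectory* of $u$ at $x$ if, for some constants $c_\pm>0$,
$$e^{\mp s(t)}\,\frac{u_\pm(x+e^{-t}y)}{e^{-t}}-c_\pm\,(y\cdot\nu(t))^\pm\longrightarrow0\quad\text{in }L^2_{\rm loc}\text{ as }t\to\infty. \tag{1.1}$$
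A trajectory is unique up to an error $o(1)$ and an additive constant in $s$. A path has *finite energy* if it is locally absolutely continuous and $\int_0^\infty|\dot\gamma|^2dt<\infty$.

The *cluster set* $K$ of $\gamma$ is its set of limit points, as $t\to\infty$, in $\overline{\mathcal M}=S^{n-1}\times[-\infty,\infty]$. It is a continuum, that is, nonempty, compact and connected. By (1.1), the blow-ups at $x$ are exactly
$$\big(c_+e^{s}(y\cdot\nu)^+,\ c_-e^{-s}(y\cdot\nu)^-\big),\qquad(\nu,s)\in K\cap\mathcal M. \tag{1.2}$$

Let $\Pi=\{x_n=0\}$ and $H_\pm=\{\pm x_n>0\}$. We call a pair on $\mathbb R^n$ an *$\varepsilon$-pair* if there is a $(1+\varepsilon)$-bi-Lipschitz homeomorphism $F$ of $\mathbb R^n$ such that:

* $F$ is smooth off a compact $\mathcal H^{n-1}$-null subset of $\Pi$;
* $u_\pm$ is positive and harmonic in $F(H_\pm)$ and zero elsewhere;
* $\Phi_x(0+)$ is continuous on $\Gamma=F(\Pi)$, and $|\kappa^{-2}\Phi_x(0+)-1|\le\varepsilon$ for **every** $x\in\Gamma$.

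In particular, $F(H_\pm)$ are complementary NTA domains with Ahlfors regular boundary. Below, $\varepsilon\in(0,1)$ is arbitrary.

**Theorem A (trajectories).**

1. A pair satisfies $\Phi_x(0+)>0$ if and only if it has a finite-energy trajectory at $x$.
2. For every finite-energy path $\gamma$ there are an $\varepsilon$-pair and a compact set $Z\subset\Gamma$ of Hausdorff dimension $n-1$ such that $\gamma$ is a trajectory at every point of $Z$.

Part 1 is a short consequence of [AKN1]. The main new content is part 2.

**Theorem B (universal interfaces).** Let $g$ be a Hausdorff gauge with $g(r)/r^{n-1}\to\infty$ as $r\to0$. Let $N$ be one of $\mathcal M$, $S^{n-1}\times\{0\}$, $\{e_n\}\times\mathbb R$, with closure $\overline N\subset\overline{\mathcal M}$. There is a single $\varepsilon$-pair with the following property. For every continuum $K\subset\overline N$ there is a compact $Z_K\subset\Gamma$, with $\mathcal H^g(Z_K)=\infty$, at each point of which the pair has a trajectory with cluster set $K$. Moreover:

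1. If $N=S^{n-1}\times\{0\}$, then $u_\pm$ are Lipschitz and $\log h$ (with poles at infinity) is bounded and continuous on $\Gamma$.
2. If $N=\{e_n\}\times\mathbb R$, then $\Gamma$ is a $C^1$ hypersurface.

At each point $x$ of $Z$ or $Z_K$, the convergence in (1.1) is locally uniform. The constants $c_\pm$ may depend on $x$, but $|c_\pm-1|\le\varepsilon$. The tangents of $\Gamma$ at $x$, meaning the local Hausdorff limits of $(\Gamma-x)/r_j$, are exactly the hyperplanes $\nu^\perp$ with $(\nu,s)$ in the cluster set.

Theorem B has the following consequences.

* The possible sets of blow-ups at a point with positive ACF limit are exactly the sets (1.2), with $K\subset\overline{\mathcal M}$ a continuum and $c_\pm>0$. Taking $K=\{(e_n,+\infty)\}$ shows that there may be no blow-up at all.
* The measure $\mathcal H^{n-1}$ in the uniqueness theorem of [AKN2] cannot be replaced by any such $\mathcal H^g$.
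* Part 1 answers both questions of [BET] affirmatively. Take $g(r)=r^{n-1}\log(1/r)$ near $0$, and see the end of §4.
* Part 2 answers the $C^1$ question of [AK] affirmatively.

**Theorem C (sharp uniqueness criterion).** Let $\omega$ be positive and nondecreasing on $(0,1]$, with $\omega(0+)=0$. Consider the pairs satisfying
$$\Phi(0+)>0,\qquad\Phi(r)-\Phi(0+)=O(\omega(r)+r^c)\ \text{ for some }c>0. \tag{1.3}$$
The rescalings $u(r\,\cdot)/r$ converge as $r\to0$ for all such pairs if and only if
$$\int_0^{1/2}\sqrt{\frac{\omega(r)}{\log(1/r)}}\ \frac{dr}r<\infty. \tag{1.4}$$
If (1.4) fails, every continuum in $\overline{\mathcal M}$ is the cluster set of a trajectory at $0$ of an $\varepsilon$-pair satisfying (1.3).

For $\omega(r)=|\log r|^{-a}$ near $0$, the criterion of [AKN1] requires $a>2$. The exact range is $a>1$.

Since $\int|\dot\nu|^2dt=\int r|d\nu/dr|^2dr$ for $r=e^{-t}$, Theorem A proves both directions of the conjecture of [AK] for normals understood up to $o(1)$. Our converse prescribes the normal itself up to $o(1)$. We do not claim the pointwise inequality between derivatives in which [AK] phrase it.

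The normal used in [AK] is the least-squares normal $\tilde\nu(r)$. It minimizes $\int_{B_r}(x\cdot\nu)^2d\mu$ over unit vectors $\nu$, where $\mu$ is $\mathcal H^{n-1}$ restricted to $\partial\{u_+>0\}$. For this normal we prove the following.

**Theorem D.** Suppose $\Phi(0+)>0$ and, for some $\Lambda$ and all balls and annuli near the origin,
$$\mu(B_\varrho(y))\le\Lambda\varrho^{n-1},\qquad\mu(B_{R}\setminus B_r)\le\Lambda(R^{n-1}-r^{n-1}). \tag{1.5}$$
Then, for small $r$, $\tilde\nu(r)$ is unique up to sign, can be chosen locally Lipschitz, and satisfies $\int_0r|\tilde\nu'|^2dr<\infty$. Without (1.5) this can fail, even in the plane with $u_\pm$ harmonic where positive.

### Method and quoted results

Slow twisting with square-summable angles comes from [AK]; see also [BET]. Nesting local rotations around a Cantor set is a standard device in quasiconformal theory; see [AIPS]. At a single boundary point, asymptotic formulas given by the exponential of a first-order term with a quadratic error were obtained by Kozlov and Maz'ya [KM]. We need such a formula uniformly along the whole boundary. We prove it using explicit correctors and one-dimensional barriers.

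Constants $C,c>0$ depend only on $n$ unless stated otherwise. Besides basic elliptic theory, we use three results.

**(S)** [AKN1, Theorem 1.3]. Let $u$ be a pair in $B_2$ with $\Phi(0+)>0$, and let $0<\varrho\le1/2$. There are $\beta_\pm>0$ and $\nu\in S^{n-1}$ with
$$\sum_\pm\|u_\pm-\beta_\pm(y\cdot\nu)^\pm\|^2_{L^2(B_1\setminus B_\varrho)}\le C\log\frac{\Phi(1)}{\Phi(\varrho)}\sum_\pm\|u_\pm\|_{L^2(B_1)}^2 .$$

**(BH)** [CFMS; CS, Chapter 11]. Let $A$ be measurable and symmetric, with eigenvalues in $[1/2,2]$, and let $x_0\in\Pi$. Suppose $v,w>0$ solve $\operatorname{div}(A\nabla\,\cdot)=0$ in $B_R(x_0)\cap H_+$ and vanish continuously on $\Pi$. Then, for $r\le R/2$, the oscillation of $\log(v/w)$ on $B_r(x_0)\cap H_+$ is at most $C(r/R)^c$.

**(Tr)** [MZ]. If a measure satisfies $\mu(B_\varrho(y))\le\Lambda\varrho^{n-1}$ for all balls, then $\int|f|\,d\mu\le C\Lambda\int|\nabla f|$ for all continuous, compactly supported $f\in W^{1,1}$.

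## 2. Proof of Theorem A(1)

We use two standard inequalities for continuous subharmonic $w\ge0$ [CS, Chapter 12]:
$$2|\nabla w|^2\le\Delta(w^2),\qquad\int_{B_\varrho}|\nabla w|^2|y|^{2-n}\le C\varrho^{-n}\int_{B_{2\varrho}}w^2 .$$

**Lemma 1.** If such functions $w_k$ converge to $w=y_n^+$ in $L^2(B_2)$, then $\int_{B_1}|\nabla w_k|^2|y|^{2-n}\to\kappa$.

*Proof.* For $0\le\zeta\in C_c^\infty(B_2)$,
$$2\int\zeta|\nabla w_k|^2\le\int w_k^2\Delta\zeta\longrightarrow\int w^2\Delta\zeta=2\int\zeta|\nabla w|^2 .$$
Hence $w_k\to w$ weakly, and then strongly, in $H^1_{\rm loc}$. The contribution of $B_\varrho$ to the weighted integral has upper limit at most $C\varrho^2$. Let $\varrho\to0$. ∎

Thus (1.1) implies
$$\Phi_x(0+)=(\kappa c_+c_-)^2>0. \tag{2.1}$$

Conversely, let $x=0$ and $\Phi(0+)>0$. For large integers $k$ put
$$u_{\pm,k}(y)=e^ku_\pm(e^{-k}y),\qquad\delta_k^2=\log\frac{\Phi(e^{-k})}{\Phi(e^{-k-2})}.$$
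Then $\sum\delta_k^2<\infty$. Apply (S), with $\varrho=e^{-2}$, to the functions $u_{\pm,k}/\|u_{\pm,k}\|_{L^2(B_1)}$. Spherical means of $u_\pm^2$ are nondecreasing, so these functions have norm at least $1/2$ on the annulus. Hence $\beta_\pm$ are comparable to $1$ for large $k$. We obtain $\alpha_{\pm,k}>0$ and $\nu_k\in S^{n-1}$ with
$$\|u_{\pm,k}/\alpha_{\pm,k}-(y\cdot\nu_k)^\pm\|_{L^2(B_1\setminus B_{e^{-2}})}\le C\delta_k. \tag{2.2}$$

Compare the approximations for $k$ and $k+1$ on their common annulus and take odd parts. This gives
$$|\alpha_{\pm,k}\nu_k-\alpha_{\pm,k+1}\nu_{k+1}|\le C(\alpha_{\pm,k}\delta_k+\alpha_{\pm,k+1}\delta_{k+1}).$$
Therefore, for large $k$,
$$|\nu_{k+1}-\nu_k|+|\log\alpha_{\pm,k+1}-\log\alpha_{\pm,k}|\le C(\delta_k+\delta_{k+1}). \tag{2.3}$$

It follows that the difference in (2.2) tends to zero in $L^2$ on every fixed annulus. By monotonicity of spherical means, it does so on every ball. Lemma 1 now shows that $(\kappa\alpha_{+,k}\alpha_{-,k})^2\to\Phi(0+)$.

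Define $\nu(t)$ and $\alpha_\pm(t)$ by interpolating $\nu_k$ geodesically and $\log\alpha_{\pm,k}$ linearly, and extend them as constants for small $t$. Put $s=\frac12\log(\alpha_+/\alpha_-)$. Since $\alpha_\pm=e^{\pm s}\sqrt{\alpha_+\alpha_-}$, the path $\gamma=(\nu,s)$ is a trajectory. By (2.3), for large $k$,
$$\int_k^\infty|\dot\gamma|^2dt\le C\log\frac{\Phi(e^{-k})}{\Phi(0+)}. \tag{2.4}$$
This proves Theorem A(1). ∎

## 3. The construction

Let $\lambda\in(0,1/8]$ be a dimensional constant, fixed in Step 1 below. A *tree* consists of radii $r_0=1$, $0<r_{k+1}\le\lambda r_k$, and finite sets $X_k\subset\Pi$, with $X_0=\{0\}$, such that:

* distinct points of $X_k$ are at distance at least $r_k/\lambda$;
* each $z\in X_{k+1}$ has a parent $\hat z\in X_k$ with $|z-\hat z|\le\lambda r_k$;
* each vertex has a child.

Points of different generations count as different vertices. Every branch $(z_k)$ converges to a point $p$ with $|p-z_k|\le r_k/4$, and $p$ determines the branch. Let $E$ be the compact set of these limits, and put $\rho(x)=\operatorname{dist}(x,E)$. Note that $\rho(x)\ge|x_n|$. Since $E\cap B_{r_k}(p)\subset\overline B_{r_k/4}(z_k)$, the set $E$ has no density points in $\Pi$. Hence $\mathcal H^{n-1}(E)=0$.

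A *labelling* assigns to each vertex a point $\gamma_z=(\nu_z,s_z)\in\mathcal M$. We require that the root has label $(e_n,0)$ and that
$$\operatorname{dist}(\gamma_z,\gamma_{\hat z})\le\theta_k\quad(z\in X_k,\ k\ge1),\qquad\Theta^2:=\sum_{k\ge1}\theta_k^2<\infty .$$
Write $t_k=\log(1/r_k)$.

**Proposition 2.** If $\Theta\le\Theta_0(n)$, there is a $C\Theta$-pair with the following properties.

(a) Let $p\in E$ have branch $(z_k)$. Every path $\gamma$ with $\sup_{t\in[t_k,t_{k+1}]}\operatorname{dist}(\gamma(t),\gamma_{z_k})\to0$ is a trajectory at $F(p)$. The convergence in (1.1) is locally uniform, $|c_\pm-1|\le C\Theta$, and $e^t(\Gamma-F(p))$ is asymptotic to $\nu(t)^\perp$ in the local Hausdorff sense.

(b) If all $s_z=0$, then $u_\pm$ are Lipschitz and $\log h$ is bounded and continuous.

(c) If all $\nu_z=e_n$, then $F$ is $C^1$.

### Step 1. Vector fields and correctors

For $f\in C_c^\infty(\mathbb R^n)$ even in $x_n$, let
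$$Pf(x)=c_n\int_\Pi\frac{|x_n|}{|x-y|^n}f(y)\,dy,\qquad\mathcal Tf=\frac{f-Pf}{|x_n|},$$
where $Pf$ is the Poisson extension of $f|_\Pi$ to both half-spaces. The function $\mathcal Tf$ is even in $x_n$ and smooth in each closed half-space. Off the support of $f$,
$$\mathcal Tf(x)=-c_n\int_\Pi f(y)|x-y|^{-n}dy. \tag{3.1}$$

Fix radial functions $\chi\in C_c^\infty(B_1)$ and $\psi\in C_c^\infty(B_1\setminus\overline B_{1/2})$ with $\chi=1$ on $B_{1/2}$ and $\mathcal T\psi(0)=1$. The last normalization is possible by (3.1). For $\xi\in\Pi$ and $\sigma\in\mathbb R$ set
$$S_\xi x=x_n\xi-(\xi\cdot x)e_n,\qquad W_{\xi,\sigma}(x)=\chi(x)S_\xi x+\sigma\psi(x)e_n .$$
The first term of $W_{\xi,\sigma}$ will turn the normal, and the second will change the slopes. The function $W_{\xi,\sigma}\cdot e_n=-\chi\,\xi\cdot x+\sigma\psi$ is even in $x_n$, and its first term is odd in the remaining variables. Hence $\mathcal T(W_{\xi,\sigma}\cdot e_n)(0)=\sigma$.

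We now choose parameters $\xi_z,\sigma_z$ for $z\in X_k$, $k\ge1$, generation by generation. Once they are chosen, put
$$V_z(x)=r_kW_{\xi_z,\sigma_z}\Big(\frac{x-z}{r_k}\Big),\qquad f_z=V_z\cdot e_n,\qquad\varphi_z=\mathcal Tf_z,$$
$$\varphi_k=\sum_{z\in X_k}\varphi_z,\qquad\varphi_{\le k}=\sum_{1\le j\le k}\varphi_j .$$

The matrix $S_\xi$ is skew, and $t\mapsto e^{tS_\xi}e_n$ is the geodesic of the sphere with initial velocity $\xi$. Starting from the identity at the root, we can therefore choose $\xi_z$ and rotations $O_z$ with
$$O_z=O_{\hat z}e^{S_{\xi_z}},\qquad O_ze_n=\nu_z,\qquad|\xi_z|\le\theta_k .$$
The second parameter compensates for the effect of all earlier generations:
$$\sigma_z=s_z-\varphi_{\le k-1}(z).$$

Let $a_k=\max_{z\in X_k}(|\xi_z|+|\sigma_z|)$ and $D_k=\sum_{1\le j\le k}8^{j-k}a_j$. The constants in the next three estimates do not depend on $\lambda$. By (3.1) and scaling, for $j=0,1,2$,
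$$|\nabla^j\varphi_z(x)|\le Ca_kr_k^{-j}(1+|x-z|/r_k)^{-n-j}.$$
A ball of radius $R$ contains at most $C(1+R/r_k)^{n-1}$ points of $X_k$, and $\operatorname{dist}(x,X_k)\ge\rho(x)-r_k/4$. Summing over dyadic shells gives
$$|\nabla^j\varphi_k|\le Ca_k\frac{r_k}{(r_k+\rho)^{1+j}}. \tag{3.2}$$

For $z\in X_k$ we have $\varphi_z(z)=\sigma_z$, so
$$\varphi_{\le k}(z)-s_z=\sum_{z'\in X_k\setminus\{z\}}\varphi_{z'}(z).$$
By the same summation and the separation of $X_k$, this is at most $C\lambda a_k$ in absolute value. Also $|\nabla\varphi_{\le k}|\le CD_k/r_k$ by (3.2). Thus
$$|\varphi_{\le k}(x)-s_z|\le C(\lambda+|x-z|/r_k)D_k\qquad(z\in X_k). \tag{3.3}$$

Evaluating (3.3) at the children of $z$ gives $a_{k+1}\le2\theta_{k+1}+C\lambda D_k$. Since $D_{k+1}=a_{k+1}+D_k/8$, we can fix $\lambda=\lambda(n)$ so that $D_{k+1}\le2\theta_{k+1}+D_k/2$. Consequently
$$\sum a_k^2\le\sum D_k^2\le16\,\Theta^2 .$$

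For $\tau>0$ define
$$m(\tau)=\sum_ka_k\min\Big(\frac\tau{r_k},\frac{r_k}\tau\Big)^{1/4},\qquad q(\tau)=\frac{m(\tau)^2}\tau,\qquad\eta(\tau)=\int_0^\tau q .$$
The function $\tau^{1/4}m$ is nondecreasing and $\tau^{-1/4}m$ is nonincreasing. In particular, $q$ and $m/\tau$ are nonincreasing. Cauchy–Schwarz gives
$$m(\tau)^2\le C\sum_ka_k^2\min(\tau/r_k,r_k/\tau)^{1/4}. \tag{3.4}$$
Hence $m\le C\Theta$, $m(0+)=0$ and $\eta(\infty)\le C\Theta^2$.

By (3.2), the series $\varphi=\sum\varphi_k$ converges off $E$, locally in $C^2$ in each closed half-space. It satisfies
$$\rho|\nabla\varphi|+\rho^2|\nabla^2\varphi|\le Cm(\rho),\qquad\Delta(|x_n|\varphi)=\sum_z\Delta f_z\quad\text{off }\Pi. \tag{3.5}$$
The last sum is locally finite.

### Step 2. The map $F$

Let $T_k$ be the time-one flow of $\sum_{z\in X_k}V_z$. It preserves each ball $B_{r_k}(z)$, $z\in X_k$, and is the identity outside these balls. On $B_{r_k/2}(z)$ it is the rotation $e^{S_{\xi_z}}$ about $z$.

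Put $F_k=T_1\circ\dots\circ T_k$. Since $B_{r_k}(z)\subset B_{r_{k-1}/4}(\hat z)$, induction gives the following:

* $F_k$ is a rigid motion with linear part $O_z$ on $B_{r_k/2}(z)$;
* $DF_k=O_{\hat z}DT_k$ on $B_{r_k}(z)$;
* $F_k=F_{k-1}$ outside the balls of generation $k$.

We have $|DT_k-I|\le Ca_k$. So the diffeomorphisms $F_k$ are all $(1+C\Theta)$-bi-Lipschitz, and $|F_k-F_{k-1}|\le Ca_kr_k$. They converge to a $(1+C\Theta)$-bi-Lipschitz homeomorphism $F$, smooth off $E$, with
$$|F-F_k|\le Cr_{k+1}\sup_{j>k}a_j. \tag{3.6}$$

Let $A=(\det DF)(DF^TDF)^{-1}$ and $L=\operatorname{div}(A\nabla\,\cdot)$. A function $u$ is harmonic in $F(H_\pm)$ exactly when $L(u\circ F)=0$ in $H_\pm$.

The annuli $B_{r_k}(z)\setminus B_{r_k/2}(z)$, over all $k\ge1$ and $z\in X_k$, are pairwise disjoint. Off these annuli and $E$ we have $A=I$. On the annulus of $z\in X_k$ we have $r_k/4\le\rho\le2r_k$, so $a_k\le Cm(\rho)$.

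The time-one flow of $W_{\xi,\sigma}$ is $\mathrm{id}+W_{\xi,\sigma}+O((|\xi|+|\sigma|)^2)$ in $C^2$. Hence, on the annulus of $z$,
$$A=I+(\operatorname{div}V_z)I-DV_z-DV_z^T+Q,\qquad|Q|+r_k|\nabla Q|\le Ca_k^2 .$$
Every smooth vector field satisfies $\operatorname{div}\big[((\operatorname{div}V)I-DV-DV^T)e_n\big]=-\Delta(V\cdot e_n)$. Therefore, off $E$,
$$|A-I|+\rho|\nabla A|\le Cm(\rho),\qquad\Big|\operatorname{div}(Ae_n)+\sum_z\Delta f_z\Big|\le Cq(\rho). \tag{3.7}$$

### Step 3. The harmonic functions

We claim that there are positive solutions of $Lv_\pm=0$ in $H_\pm$, vanishing continuously on $\Pi$, of the form
$$v_\pm=|x_n|\,e^{\pm\varphi+b_\pm},\qquad|b_\pm|\le C\Theta^2, \tag{3.8}$$
such that
$$\operatorname*{osc}_{B_r(x_0)\cap H_\pm}b_\pm\le C\eta(R)+C(r/R)^c\qquad(x_0\in\Pi,\ r\le R/2). \tag{3.9}$$
Since $\eta(0+)=0$, (3.9) implies that $b_\pm$ extends continuously to $\overline{H_\pm}$.

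Work in $H_+$ and write $\tau=x_n$. For a $C^2$ function $Y(\tau)$, direct differentiation gives
$$e^{-\varphi}L(e^\varphi Y)=A_{nn}Y''+\mathcal E\,Y'+\mathcal N\,(Y-\tau Y'),$$
where
$$\mathcal N=\operatorname{div}(A\nabla\varphi)+A\nabla\varphi\cdot\nabla\varphi,\qquad\mathcal E=\operatorname{div}(Ae_n)+2Ae_n\cdot\nabla\varphi+\tau\mathcal N .$$
Rewrite the second coefficient as
$$\mathcal E=\big[\operatorname{div}(Ae_n)+\Delta(\tau\varphi)\big]+2(A-I)e_n\cdot\nabla\varphi+\tau\operatorname{div}((A-I)\nabla\varphi)+\tau A\nabla\varphi\cdot\nabla\varphi .$$
The first-order terms in the bracket cancel, by (3.5) and (3.7). Those estimates, together with $\tau\le\rho$, give
$$|\mathcal E|\le C_1q(\rho)\le C_1q(\tau),\qquad|\mathcal N|\le C_1\Theta\tau^{-2}.$$

Let $G(\tau)=\int_0^\tau\eta$. Then $G''=q$ and $0\le G\le\tau\eta$. Since $\tau^{1/2}m^2$ is nondecreasing,
$$0\le\tau G'-G=\int_0^\tau m^2\le2\tau m(\tau)^2=2\tau^2q(\tau).$$
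Take $M=8C_1$. For small $\Theta$ we have $A_{nn}\ge1/2$ and $M\eta\le1/2$, and so
$$\pm e^{-\varphi}L\big(e^\varphi(\tau\pm MG)\big)\ge\big(M/2-2C_1-2MC_1\Theta\big)q\ge0 .$$

Fix $R\in(0,\infty]$. In the strip $0<\tau<R$,
$$\frac{e^\varphi(\tau+MG)}{1+M\eta(R)}\ \le\ \tau e^\varphi\ \le\ \frac{e^\varphi(\tau-MG)}{1-M\eta(R)} .$$
The left side is a subsolution and the right side is a supersolution. Exhaust the strip by smooth relatively compact domains, and solve $Lv=0$ in each with boundary values $\tau e^\varphi$. By comparison and interior estimates, a subsequence converges to a solution $v^R$ between the two barriers. Thus
$$\big|\log\big(v^R/(\tau e^\varphi)\big)\big|\le C\eta(R).$$

We have $|\nabla\varphi|\le C\Theta/\tau$, and $\varphi$ is bounded on $\{\tau\ge1\}$ by (3.2). Hence $\tau e^{|\varphi|}\le C\tau^{1/2}$ for $\tau\le1$, so $v^R$ vanishes continuously on $\Pi$. Put $v_+=v^\infty$. This gives (3.8), and (BH) applied to $v^\infty/v^R$ gives (3.9).

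In $H_-$ put $\tau=-x_n$ and replace $(e_n,\varphi)$ by $(-e_n,-\varphi)$. Both first-order terms in the bracket change sign, so they cancel again. The rest of the argument is unchanged, and the claim follows.

Define $u_\pm=v_\pm\circ F^{-1}$ on $F(H_\pm)$, and $u_\pm=0$ elsewhere. These functions are continuous, nonnegative, and harmonic where positive. They therefore form a pair.

### Step 4. Proof of (a)

Let $p\in E$ have branch $(z_k)$. Fix $\Lambda\ge1$ and let $r_{k+1}<r\le r_k$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $p$ and $r$.

Choose $l$ with $\lambda^l\Lambda\le1/4$. For $k>l$ we have $B_{\Lambda r}(p)\subset B_{r_{k-l}/2}(z_{k-l})$. On this ball, $|DF_k-O_{z_k}|\le C\sum_{j=k-l}^ka_j=o(1)$. Together with (3.6), this gives
$$\frac{F(p+ry)-F(p)}r=O_{z_k}y+o(1)\qquad(|y|\le\Lambda). \tag{3.10}$$

Use (3.3) for $\varphi_{\le k}$ and (3.2) for the remaining terms of $\varphi$. This yields
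$$|\varphi(x)-s_{z_k}|\le C\Lambda\sup_{j\ge k}D_j=o(1)\qquad\text{if }|x-p|\le2\Lambda r,\ \rho(x)\ge r. \tag{3.11}$$
If $0<|x_n|<r$, integrate $|\nabla\varphi|\le Cm(|x_n|)/|x_n|$ vertically out to $|x_n|=r$ and apply (3.11). We obtain
$$|\varphi(p+ry)-s_{z_k}|\le o(1)\big(1+\log^+(1/|y_n|)\big)\qquad(|y|\le\Lambda,\ y_n\ne0).$$
By (3.8) and the continuity of $b_\pm$, uniformly for $|y|\le\Lambda$,
$$e^{\mp s_{z_k}}\,\frac{u_\pm(F(p+ry))}r=e^{b_\pm(p)}y_n^\pm+o(1).$$
Since $F$ is bi-Lipschitz and $O_{z_k}e_n=\nu_{z_k}$, this and (3.10) prove (a), with $c_\pm=e^{b_\pm(p)}$.

### Step 5. The remaining assertions

At $x\in\Pi\setminus E$ the interface is smooth near $F(x)$, and (3.8) gives
$$|\nabla u_\pm|(F(x))=J(x)e^{\pm\varphi(x)+b_\pm(x)},\qquad J=|DF^{-T}e_n| .$$
Here $|J-1|\le Cm(\rho)$, so setting $J=1$ on $E$ makes $J$ continuous. Using (2.1) at the points of $E$, we get
$$\Phi_{F(x)}(0+)=\kappa^2J(x)^4e^{2b_+(x)+2b_-(x)}\qquad\text{for all }x\in\Pi .$$
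Thus $u$ is a $C\Theta$-pair.

Suppose all $s_z=0$. Apply (3.11) with $r=\rho(x)$ and $p$ a nearest point of $E$. It shows that $\varphi(x)\to0$ as $\rho(x)\to0$. So $\varphi$, extended by zero on $E$, is continuous, and it is bounded by (3.2). Then $u_\pm\le C\operatorname{dist}(\cdot,\Gamma)$, and interior gradient estimates show that $u_\pm$ are Lipschitz.

The harmonic measures with pole at infinity are $\omega^\pm=\Delta u_\pm$. They satisfy $\omega^\pm(B_r(x))\le Cr^{n-1}$, so they do not charge $F(E)$. Hence $\log h\circ F=b_--b_+-2\varphi$, which proves (b).

If all $\nu_z=e_n$, we take $\xi_z=0$ and $O_z=I$. Then $|DF-I|\le Cm(\rho)$ off $E$. So the derivative of the Lipschitz map $F$ has a continuous extension, which proves (c). ∎

## 4. Proofs of Theorems A(2) and B

Given the radii, define the *full tree* as follows. The children of $z\in X_k$ are all points of $z+(r_{k+1}/\lambda)\mathbb Z^{n-1}$ within distance $\lambda r_k$ of $z$. Children of different parents are at distance at least $r_k/\lambda-2\lambda r_k\ge r_{k+1}/\lambda$, so this is a tree. Each vertex in $X_k$ has at least $c(r_k/r_{k+1})^{n-1}$ children.

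Consider a rooted subtree in which each vertex of generation $k$ has at least $C_2^{-1}(r_k/r_{k+1})^{n-1}$ children. Dividing mass equally among children defines a probability measure $\mu$ on its limit set. A vertex of generation $k+1$ receives mass at most $C_2^{k+1}r_{k+1}^{n-1}$. By separation,
$$\mu(\overline B_r(x))\le C_3C_2^{k+1}r^{n-1}\qquad(r_{k+1}<r\le r_k), \tag{4.1}$$
with $C_3=C_3(n)$.

### Proof of Theorem A(2)

Replacing $\gamma(t)$ by $\gamma(\max(t,T))$ does not affect (1.1) and makes the energy as small as we wish. After rotating space and multiplying $u_\pm$ by reciprocal constants, we may also assume $\gamma(0)=(e_n,0)$.

Choose a nondecreasing function $w\ge1$ with $w(t)\to\infty$ and $\int w|\dot\gamma|^2\le2\int|\dot\gamma|^2$. Put
$$t_0=0,\qquad t_{k+1}=t_k+w(t_k)\log(1/\lambda),\qquad r_k=e^{-t_k}.$$
Take the full tree and label every vertex of $X_k$ by $\gamma(t_k)$. We may use $\theta_{k+1}=\int_{t_k}^{t_{k+1}}|\dot\gamma|$. By Cauchy–Schwarz,
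$$\Theta^2\le\log(1/\lambda)\int w|\dot\gamma|^2,$$
which is as small as we wish.

By Proposition 2(a), $\gamma$ is a trajectory at every point of $Z=F(E)$. Since $t_k/k\to\infty$, (4.1) gives $\mu(B_r(x))=O(r^{n-1-\delta})$, uniformly in $x$, for every $\delta>0$. The mass distribution principle yields $\dim Z=n-1$. ∎

**Lemma 3.** Let $X$ be a compact connected Riemannian manifold, possibly with boundary. Every continuum $K\subset X$ is the cluster set of a piecewise smooth path in $X\setminus\partial X$ with any prescribed starting point.

*Proof.* Let $U_j$ be the open $1/j$-neighbourhood of $K$ with $\partial X$ removed. It is connected. First join the starting point to $U_1$. Then concatenate paths, the $j$-th of which stays in $U_j$, passes within $2/j$ of every point of $K$, and ends in $U_{j+1}$. ∎

Each $\overline N$ is such a manifold, using the coordinate $\arctan s$. After reparametrizing, we see that every continuum $K\subset\overline N$ is the cluster set of a $1$-Lipschitz path $\gamma^K:[0,\infty)\to N$ starting at $(e_n,0)$.

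### Proof of Theorem B

Let $\theta_k=\delta/k$, with $\delta>0$ small depending on $\varepsilon$ and $n$. Every closed ball of radius $\theta_k$ in $N$ contains a $\theta_k/4$-net with at most $C$ points.

We label the full tree as follows. For $z\in X_k$, take such a net in the ball of radius $\theta_{k+1}$ about $\gamma_z$, and distribute its points as evenly as possible among the children of $z$. If all ratios $r_{k+1}/r_k$ are small enough, each net point is used at least $C_2^{-1}(r_k/r_{k+1})^{n-1}$ times, with $C_2=C_2(n)$. Choose the radii so that, in addition,
$$g(r/2)\ge k\,C_3C_2^{k+1}r^{n-1}\qquad(0<r\le r_k,\ k\ge1). \tag{4.2}$$
Proposition 2 gives an $\varepsilon$-pair satisfying assertions 1 and 2 of the theorem.

Now fix a continuum $K\subset\overline N$, and put $y_k=\gamma^K\big(\frac12\sum_{j\le k}\theta_j\big)$. Since $\theta_k\to0$ and $\sum\theta_k=\infty$, the sequence $(y_k)$ has cluster set $K$.

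Call $z\in X_k$ *good* if $\operatorname{dist}(\gamma_z,y_k)\le\theta_{k+1}/2$. The root is good. If $z$ is good, then $y_{k+1}$ lies within $\theta_{k+1}$ of $\gamma_z$. Some net point is therefore within $\theta_{k+1}/4\le\theta_{k+2}/2$ of $y_{k+1}$, and all children with that label are good.

Let $E_K$ be the compact set of limits of branches of good vertices, and let $Z_K=F(E_K)$. By Proposition 2(a), interpolating the labels along such a branch gives a trajectory with cluster set $K$.

The set $E_K$ carries a measure satisfying (4.1). If a set $U$ has diameter $d$ with $r_{k+1}<2d\le r_k$, then (4.1) and (4.2) give $\mu(F^{-1}(U))\le g(d)/k$. Since $k\to\infty$ as $d\to0$, we conclude that $\mathcal H^g(Z_K)=\infty$. ∎

To answer the second question of [BET], let $\mathcal C$ be a continuum of unoriented hyperplanes. Apply Lemma 3 in projective space and lift the path to $S^{n-1}$. The cluster set of the lift is a continuum projecting onto $\mathcal C$. So $\mathcal C$ is the set of tangents at every point of one of the sets $Z_K$ in Theorem B(1).

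## 5. Proof of Theorem C

Condition (1.4) says that $\int^\infty\sqrt{\omega(e^{-t})/t}\,dt<\infty$. By monotonicity, it is equivalent to $\sum_j2^{j/2}\omega(e^{-2^j})^{1/2}<\infty$.

**Sufficiency.** By (1.3), (2.4) and Cauchy–Schwarz,
$$\int_{2^j}^{2^{j+1}}|\dot\gamma|=O\Big(2^{j/2}\big(\omega(e^{-2^j})+e^{-c2^j}\big)^{1/2}\Big).$$
Under (1.4), the trajectory therefore has finite length and converges in $\mathcal M$. By (1.1), the rescalings converge.

**Necessity.** Suppose (1.4) fails. Put $w_j=\omega(\lambda^{4^j})$ and $d_j=w_{j+1}-w_{j+2}$. Then $\sum2^j\sqrt{w_j}=\infty$. Since $\sqrt{w_{j+1}}\le\sum_{i\ge j}\sqrt{d_i}$, we also have $\sum2^j\sqrt{d_j}=\infty$. Define
$$\theta_k=2^{-j}\sqrt{d_j}\qquad\text{for }4^j\le k<2\cdot4^j,\ j\ge j_0,$$
and $\theta_k=0$ otherwise. Then $\sum\theta_k=\infty$, while $\Theta^2=w_{j_0+1}$ is small for large $j_0$.

Given a continuum $K\subset\overline{\mathcal M}$, use the tree $X_k=\{0\}$, $r_k=\lambda^k$, with labels $(\nu_k,s_k)=\gamma^K(\sum_{i\le k}\theta_i)$. The resulting pair has a trajectory at $F(0)=0$ with cluster set $K$. It remains to check (1.3).

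For this tree, $\sigma_k=s_k-s_{k-1}$, $\varphi_{\le k}(0)=s_k$ and $a_k\le2\theta_k$. Let $l=4^j$ be large and put $r=\lambda^{3l}$. Since $a_k=0$ for $2l\le k<4l$, the map $F$ is a rotation on the annulus $r/2<|x|<2r$. On this annulus, (3.2) gives
$$|\varphi-s_{3l}|\le C(r/r_{2l}+r_{4l}/r)\le Cr^{1/3}.$$
With $R=\lambda^{5l/2}$, (3.4) gives
$$\eta(R)\le C\sum_{k\ge4l}a_k^2+C(R/r_{2l})^{1/4}\le C(w_{j+2}+r^{1/24}).$$
Put $\epsilon_j=w_{j+2}+r^c$, with $c>0$ small. By (3.8) and (3.9), on the annulus,
$$e^{\mp s_{3l}}u_\pm(x)=c_\pm(x\cdot\nu_{3l})^\pm\,(1+O(\epsilon_j)).$$
Odd reflection and interior estimates show that the gradient of the error is $O(\epsilon_j)$ on $\partial B_r$.

Green's formula gives
$$\int_{B_r}|\nabla u_\pm|^2|x|^{2-n}=\int_{\partial B_r}\Big(r^{2-n}u_\pm\partial_ru_\pm+\frac{n-2}2r^{1-n}u_\pm^2\Big).$$
To justify this at the origin, remove a ball of radius $\lambda^{3l'}$, with $l'=4^{j'}\to\infty$. The inner boundary term is $O(e^{2|s_{3l'}|}\lambda^{6l'})$, which tends to zero because $|s_k|\le\Theta\sqrt k$.

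Substituting the expansion and using (2.1), we get $\Phi(r)=\Phi(0+)(1+O(\epsilon_j))$. If $r^4\le\varrho\le r$, then $\varrho\ge\lambda^{4^{j+2}}$, and monotonicity gives
$$\Phi(\varrho)-\Phi(0+)\le C\epsilon_j\le C\big(\omega(\varrho)+\varrho^{c/4}\big).$$
As $j$ varies, these intervals cover all small $\varrho$. ∎

## 6. Proof of Theorem D

In this section constants may depend on $u$ and $\Lambda$. Take $\nu(t)$ and $\alpha_\pm(t)$ from §2. On the cylinder $[t_0,\infty)\times S^{n-1}$, with $t_0$ a large integer, set
$$w_\pm(t,\vartheta)=\frac{e^tu_\pm(e^{-t}\vartheta)}{\alpha_\pm(t)},\qquad w=w_+-w_-,\qquad\ell=\vartheta\cdot\nu(t),\qquad p_\pm=(\log\alpha_\pm)'.$$
By (2.2) and (2.3), $w_\pm-\ell^\pm$ and $p_\pm$ are square integrable. The functions $p_\pm$ are constant between consecutive integers.

**Step 1: $w-\ell\in H^1$.** Let $0\le\zeta(t)\le1$ be supported in $[t_0,T+1]$ and equal to $1$ on $[t_0+1,T]$, with $\zeta',\zeta''$ bounded independently of $T$. Test $\Delta u_\pm\ge0$ with $\zeta e^{(n-1)t}w_\pm/\alpha_\pm$. Integrating the terms $w_\pm\partial_tw_\pm$ by parts, we obtain
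$$\iint\zeta\big(|\partial_tw_\pm|^2+|\nabla_\vartheta w_\pm|^2-(n-1)w_\pm^2\big)\le\iint\zeta\,(p_\pm^2-np_\pm)w_\pm^2+C .$$

The terms containing $p_\pm^2$ are bounded independently of $T$. In the terms linear in $p_\pm$, replacing $w_\pm^2$ by $(\ell^\pm)^2$ costs a bounded amount, by Cauchy–Schwarz. After summing over the two signs, what remains is a multiple of
$$\int\zeta(p_++p_-)=-\int\zeta'\log(\alpha_+\alpha_-).$$
This is bounded because $\alpha_+\alpha_-$ has a positive limit.

Now use $w_+w_-=0$ and $-\Delta_\vartheta\ell=(n-1)\ell$. The summed inequality becomes
$$\iint\zeta\big(|\partial_tw|^2+|\nabla_\vartheta(w-\ell)|^2-(n-1)(w-\ell)^2\big)\le C .$$
Let $T\to\infty$. Since $w-\ell$ and $\dot\nu$ are square integrable, $w-\ell\in H^1$.

**Step 2: the moment matrix.** Write $\nu_r=\nu(\log(1/r))$. Both phases vanish on $\partial\{u_+>0\}$, so $w-\ell=-\ell$ there. Apply (Tr) to a cutoff times $(w-\ell)^2$ on each rescaled dyadic annulus, and sum. For small $r_*$ this gives
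$$\int_{B_{r_*}}\frac{(x\cdot\nu_{|x|})^2}{|x|^{n+1}}\,d\mu<\infty. \tag{6.1}$$

Let $M(r)=\int_{B_r}x\otimes x\,d\mu$ and $\beta(r)^2=r^{-n-1}M(r)\nu_r\cdot\nu_r$. With $r=e^{-t}$, (1.5) gives
$$\beta(r)^2\le\frac2{r^{n+1}}\int_{B_r}(x\cdot\nu_{|x|})^2d\mu+C\int_0^\infty a\,e^{-(n+1)a}\Big(\int_t^{t+a}|\dot\nu|^2\Big)da .$$
By (6.1) and Fubini's theorem, $\beta(r)\to0$ and $\int_0\beta^2\,dr/r<\infty$.

Consider the segments $y+(-r/2,r/2)\nu_r$ with $y\in\nu_r^\perp\cap B_{r/2}$. By (1.1), all but a fraction $o(1)$ of them meet both positivity sets, and hence meet $\partial\{u_+>0\}$. Orthogonal projection does not increase $\mathcal H^{n-1}$. Therefore $M(r)v\cdot v\ge cr^{n+1}$ for all unit vectors $v\perp\nu_r$.

For small $r$, the least eigenvalue of $M(r)$ is thus simple, with a spectral gap of at least $cr^{n+1}$. With the appropriate sign, its unit eigenvector $\tilde\nu(r)$ satisfies $|\tilde\nu-\nu_r|\le C\beta$.

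By (1.5), $M$ is Lipschitz and $0\le M'\le Cr^nI$ almost everywhere. So $\tilde\nu$ is locally Lipschitz and $|\tilde\nu'|\le Cr^{-n-1}|M'\tilde\nu|$. Moreover,
$$|M'\tilde\nu|^2\le Cr^nM'\nu_r\cdot\nu_r+Cr^{2n}\beta^2 .$$
It follows that
$$r|\tilde\nu'|^2\le Cr^{-n-1}M'\nu_r\cdot\nu_r+C\beta^2/r .$$
The first term is integrable by (6.1), and the second by the preceding estimate.

**Step 3: a counterexample without (1.5).** Identify $\mathbb R^2$ with $\mathbb C$, and let $z_j=4^{-j}((-1)^j+i)$ for $j\ge1$. In $H_+$ put
$$\underline u(x)=x_2-\delta\sum_j8^{-j}\log\frac{|x-\bar z_j|}{|x-z_j|}.$$
The $j$-th logarithm is at most $2\cdot4^{-j}x_2/|x-z_j|^2$. So, for small $\delta>0$, we have $\underline u\ge x_2/2$ outside the discs of radius $4^{-j}/10$ about $z_j$.

Choose smooth closed Jordan domains $K_j\subset\{\underline u<0\}$, within distance $8^{-j}/10$ of $z_j$, with perimeter $j4^{-j}$. Perron's method gives a positive harmonic function $u_+$ on $H_+\setminus\bigcup K_j$ with zero boundary values and $\underline u\le u_+\le x_2$. Extend it by zero, and put $u_-=x_2^-$. Poincaré's inequality gives $\int_{B_r}|\nabla u_+|^2\ge cr^2$, so $\Phi(0+)>0$.

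At $r=2\cdot4^{-j}$,
$$M(r)=\sum_{k\ge j}k4^{-k}z_k\otimes z_k+o(j4^{-3j}).$$
Consecutive vectors $z_k$ are orthogonal, and the term $k=j$ dominates. So $\tilde\nu(r)$ is asymptotically perpendicular to $z_j$. It therefore turns through an angle of at least $\pi/2-o(1)$ each time $r$ is divided by $4$. This is incompatible with $\int_0r|\tilde\nu'|^2dr<\infty$. ∎

## References

[AIPS] K. Astala, T. Iwaniec, I. Prause, E. Saksman, *Bilipschitz and quasiconformal rotation, stretching and multifractal spectra*, Publ. Math. IHÉS 121 (2015), 113–154.

[AK] M. Allen, D. Kriventsov, *A spiral interface with positive Alt–Caffarelli–Friedman limit at the origin*, Anal. PDE 13 (2020), 201–214.

[AKN1] M. Allen, D. Kriventsov, R. Neumayer, *Sharp quantitative Faber–Krahn inequalities and the Alt–Caffarelli–Friedman monotonicity formula*, Ars Inven. Anal. (2023), Paper No. 1.

[AKN2] M. Allen, D. Kriventsov, R. Neumayer, *Rectifiability and uniqueness of blow-ups for points with positive Alt–Caffarelli–Friedman limit*, Math. Ann. 391 (2025), 6251–6289.

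[BET] M. Badger, M. Engelstein, T. Toro, *Slowly vanishing mean oscillations: non-uniqueness of blow-ups in a two-phase free boundary problem*, arXiv:2210.17531.

[CET] E. Casey, M. Engelstein, T. Toro, *Characterizing higher-dimensional Hölder domains via spherical geometric functions*, arXiv:2610.13866.

[CFMS] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981), 621–640.

[CS] L. Caffarelli, S. Salsa, *A Geometric Approach to Free Boundary Problems*, Grad. Stud. Math. 68, AMS, 2005.

[FTV] I. Fleschler, X. Tolsa, M. Villa, *Faber–Krahn inequalities, the Alt–Caffarelli–Friedman formula, and Carleson's $\varepsilon^2$ conjecture in higher dimensions*, arXiv:2306.06187.

[KM] V. Kozlov, V. Maz'ya, *Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 551–600.

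[MZ] N. Meyers, W. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977), 1345–1360.

[TW] X. Tolsa, T. Wang, *Characterization of $C^{1,\alpha}$-domains in terms of Carleson-type $\varepsilon$-coefficients*, arXiv:2610.20207.
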